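\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Min}{Min}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
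\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Rectifiability of harmonic map flows via entropy]{Rectifiability of the Strata of Harmonic Map Flows via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Wang, Wu and Zhang proved that, at every time, the spatial strata of a suitable solution of the harmonic map flow are rectifiable and the singular set has bounded Minkowski content in codimension two. We give a short proof of their theorem. The Reifenberg-type theorems and inductive coverings of the Naber--Valtorta method are replaced by one differential inequality for the entropy of a measure convolved with a Gaussian. Beyond textbook measure theory, we quote only the small-energy regularity theorem, and the rectifiability of the strata does not depend on it.
\end{abstract}
\maketitle

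\section{Introduction}

\subsection{Background}
Let $n\geq2$, let $\Omega\subset\R^n$ be a domain, let $I\subset\R$ be an open interval, and let $\cN\subset\R^d$ be a closed smooth submanifold with second fundamental form $A$. We study maps $u:\Omega\times I\to\cN$ that solve the harmonic map flow of Eells and Sampson \cite{ES64},
\begin{equation}\label{flow}
\pa_tu-\Delta u=A(u)(\na u,\na u).
\end{equation}
Since smooth solutions can become singular, one works with weak solutions that keep two identities of the smooth theory. This idea goes back to Feldman \cite{Fel94}. All definitions in this introduction are taken from Fu, Wang, Wu and Zhang \cite{FWWZ}.

\begin{defn}[Suitable solution]
A weak solution $u$ of \eqref{flow} with $\pa_tu,\na u\in L^2(\Omega\times I)$ is suitable if
\begin{gather}
\int\big(|\na u|^2\pa_t\theta-2|\pa_tu|^2\theta-2\pa_tu\cdot(\na\theta\cdot\na u)\big)=0,\label{energy}\\
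\int\Big(|\na u|^2\operatorname{div}\xi-2\sum_{i,j=1}^n\pa_i\xi^j\,\pa_iu\cdot\pa_ju-2\pa_tu\cdot(\xi\cdot\na u)\Big)=0\label{stationary}
\end{gather}
for all $\theta\in C_0^\infty(\Omega\times I)$ and $\xi\in C_0^\infty(\Omega\times I,\R^n)$. If also $\int_{\Omega\times I}|\na u|^2\leq\Lambda$, we write $u\in H_\Lambda(\Omega\times I,\cN)$.
\end{defn}

The singular set $\sing(u)$ consists of the points having no neighborhood in which $u$ is smooth. Its time slices are $\sing_t(u):=\{x:(x,t)\in\sing(u)\}$. For $X=(x,t)$, put $P_r(X):=B_r(x)\times(t-r^2,t+r^2)$.

\begin{defn}[Blow-ups and tangent measures]
For $X=(x,t)$ and $\rho>0$, let $T_{X,\rho}u(y,s):=u(x+\rho y,t+\rho^2s)$. A tangent measure of $u$ at $X$ is a weak$^*$ limit on $\R^n\times\R$ of $\frac12|\na T_{X,\rho_j}u|^2\ud y\ud s$, where $\rho_j\to0$.
\end{defn}

\subsection{Previous results on stratification}
Points are sorted according to the symmetries that their tangent measures have at negative times. Write $\R_-:=(-\infty,0)$.

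\begin{defn}[Spatial strata]
For a Radon measure $\mu$ on $\R^n\times\R$, let $V(\mu)$ be the largest linear subspace of $\R^n$ whose translations preserve $\mu\llcorner(\R^n\times\R_-)$. The $k$-th spatial stratum of $u$ at time $t$ is
\[
\Sigma^k(u,t):=\{x\in\Omega:\dim V(\mu)\leq k\text{ for every tangent measure }\mu\text{ of }u\text{ at }(x,t)\}.
\]
\end{defn}

Dimension bounds for such strata come from White's general theory \cite{Whi97}. Cheeger, Haslhofer and Naber \cite{CHN15} obtained volume estimates for quantitative strata of the flow, with a small loss in the exponent. For stationary harmonic maps, Naber and Valtorta \cite{NV17} proved estimates without this loss, as well as the rectifiability of every stratum. In \cite{FWWZ}, their method is carried over to $\Sigma^k(u,t)$, using the covering scheme of Edelen and Engelstein \cite{EE19}.

De Lellis and Fleschler \cite{DF23} showed that the coverings can be avoided when only rectifiability is wanted, because a Souslin set that is not $\HH^k$-$\sigma$-finite contains a purely unrectifiable set of finite positive measure. This is the shortest earlier route known to us. It still rests on the criterion for rectifiability in terms of Jones' square function \cite{AT15,NV17}. Space-time versions of the Reifenberg theory, based on neck decompositions, were recently announced by Koirala \cite{Koi26}.

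\subsection{Main result, difficulties and strategy}
We give a new proof of the main theorem of \cite{FWWZ}.

\begin{thm}[\cite{FWWZ}, Theorem 1.7]\label{Main}
Let $u:\Omega\times I\to\cN$ be a suitable solution of \eqref{flow}. For every $t\in I$,
\begin{equation}\label{chain}
\Sigma^0(u,t)\subset\Sigma^1(u,t)\subset\dots\subset\Sigma^{n-2}(u,t)=\sing_t(u).
\end{equation}
In addition:
\begin{enumerate}
\item $\Sigma^k(u,t)$ is $k$-rectifiable for every $t\in I$ and $1\leq k\leq n-2$. In particular, $\sing_t(u)$ is $(n-2)$-rectifiable.
\item If $u\in H_\Lambda(P_4,\cN)$, then for all $|t|<4$ and $0<r\leq1$,
\begin{equation}\label{Minkowski}
\Min_r^{n-2}(\sing_t(u)\cap B_1)\leq C(n,\cN)\Lambda.
\end{equation}
Consequently, for any suitable solution, the compact subsets of $\sing_t(u)$ have upper Minkowski dimension at most $n-2$.
\end{enumerate}
\end{thm}

\begin{rem}
In the statement of \cite[Theorem 1.7(2)]{FWWZ} the energy bound is written on $P_1$. The proof there goes through \cite[Theorem 9.1]{FWWZ}, an interior estimate that assumes the bound on $P_4$, and we use that normalization. The weak $L^3$ estimate for special targets, a separate theorem of \cite{FWWZ}, is not treated here.
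\end{rem}

\subsubsection{Where the difficulty lies}
Both \eqref{chain} and \eqref{Minkowski} follow by counting disjoint cylinders, in the spirit of \cite{Str88,Che91}. The substance of the theorem is (1). The monotonicity formula shows that a stratum is close to a $k$-plane at each scale, with square-summable errors. But the planes may rotate indefinitely, the stratum may have holes, and its $\HH^k$-measure is not known in advance to be $\sigma$-finite. The earlier arguments handle this by building approximating surfaces scale by scale inside a stopping-time construction. In \cite{FWWZ}, two theorems proved in that way are combined with good and bad trees of balls and an induction on the energy.

\subsubsection{Our strategy}
We build no surfaces. We take an arbitrary probability measure on the set and convolve it with a Gaussian of width $r$. For a $k$-dimensional measure, the entropy of the convolution should behave like $(n-k)\log r$. After a variance term is added, the derivative of the discrepancy is a perfect square minus an error controlled by the squared distance to a $k$-plane (Lemma \ref{AlmostMonotone}). Integration gives a lower density bound for the measure (Proposition \ref{Density}), which we use twice. For the counting measure on a net, it shows that the set has finite $\HH^k$-measure. For a linearly stretched copy of the set, it rules out a purely unrectifiable part.

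Several ingredients are borrowed. Proposition \ref{Monotonicity} is Struwe's formula \cite{Str88}. Proposition \ref{Ltwo} is a pointwise form of the $L^2$-approximation estimate of \cite{NV17}, whose parabolic version is \cite[Proposition 6.1]{FWWZ}. The two identities in \eqref{deBruijn} are de Bruijn's identity \cite{Sta59} and the dissipation of Fisher information, as used in Villani's proof \cite{Vil00} of Costa's concavity of the entropy power. The covariance matrix in Section \ref{EntropySection} is familiar from Gaussian channels \cite{GSV05} and stochastic localization \cite{Eld13}, and its mean trace was studied as a notion of dimension in \cite{WV11}. Completing a square in an entropy derivative is an idea known from Perelman's formula and its linear analogue \cite{Ni04}. What we believe to be new is the use of these identities to prove packing bounds and rectifiability.

Section \ref{Prelim} contains the facts about the flow. In Section \ref{StrataSection} we cover each stratum by countably many compact sets. Section \ref{EntropySection}, which does not involve the flow, proves a rectifiability criterion, and Section \ref{LtwoSection} checks it for these sets. Section \ref{ProofSection} concludes.

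\subsection{Notations and conventions}
\begin{itemize}
\item Positive constants $c,C$ depend only on $n$ unless we indicate otherwise. The origin of $\R^n\times\R$ is $O$, and $B_r:=B_r(0)$, $P_r:=P_r(O)$.
\item $\bG(n,k)$ and $\bA(n,k)$ are the sets of linear and of affine $k$-planes in $\R^n$. If $\{v_i\}$ is an orthonormal basis of $V$, then $|V\cdot\na u|^2:=\sum_i|v_i\cdot\na u|^2$.
\item Matrices carry the Hilbert--Schmidt norm. For an orthogonal projection $\Pi$, we put $\Pi^\perp:=\mathrm{Id}-\Pi$.
\item $\Min_r^k(E):=(2r)^{k-n}\cL^n(\{x:\dist(x,E)<r\})$.
\item A set is $k$-rectifiable if countably many Lipschitz images of $\R^k$ cover it up to an $\HH^k$-null set. It is purely $k$-unrectifiable if all its $k$-rectifiable subsets are $\HH^k$-null.
\end{itemize}

\section{Preliminaries}\label{Prelim}

In Sections \ref{Prelim}, \ref{StrataSection} and \ref{LtwoSection} we fix $u\in H_\Lambda(P_4,\cN)$ and call its variables $(y,s)$.

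\subsection{Monotonicity formula}
Fix $\vp\in C_0^\infty(B_4,[0,1])$ with $\vp=1$ on $B_3$. For $X=(x,t)$ and $s<t$, set
\begin{gather*}
G_X(y,s):=(4\pi(t-s))^{-\frac n2}e^{-\frac{|y-x|^2}{4(t-s)}},\qquad Z_X(y,s):=(y-x)\cdot\na u-2(t-s)\pa_su,\\
\Psi_X(s):=(t-s)\int_{B_4}\vp^2|\na u|^2G_X\ud y.
\end{gather*}

\begin{prop}\label{Monotonicity}
Let $X=(x,t)\in\overline B_1\times[-9,9]$. If $s_1<s_2$ are Lebesgue points of $\Psi_X$ in $(-16,t)$, then
\[
\Psi_X(s_2)+\int_{B_3\times(s_1,s_2)}\frac{|Z_X|^2G_X}{4(t-s)}\leq\Psi_X(s_1)+C\int_{B_4\times(s_1,s_2)}|\na u|^2.
\]
\end{prop}
\begin{proof}
Drop the index $X$, and write $z=y-x$, $\tau=t-s$ and $b=\frac n2-1-\frac{|z|^2}{4\tau}$. Then $\na G=-\frac{z}{2\tau}G$ and $\pa_s(\tau G)=bG$. For $\phi\in C_0^\infty(B_4\times(-16,t))$, the choices $\theta=\tau G\phi$ in \eqref{energy} and $\xi=\frac12G\phi z$ in \eqref{stationary} give
\begin{align*}
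0&=\int G\Big[(b\phi+\tau\pa_s\phi)|\na u|^2+\phi\,\pa_su\cdot Z-2\tau\pa_su\cdot(\na\phi\cdot\na u)\Big],\\
0&=\int G\Big[\big(b\phi+\tfrac12z\cdot\na\phi\big)|\na u|^2+\frac{\phi}{2\tau}(z\cdot\na u)\cdot Z-(z\cdot\na u)\cdot(\na\phi\cdot\na u)\Big].
\end{align*}
Subtract, take $\phi=\vp^2(y)\chi(s)$, and let $\chi$ tend to the indicator of $(s_1,s_2)$. The result is
\[
\Psi(s_1)-\Psi(s_2)=\int_{B_4\times(s_1,s_2)}G\Big[\frac{\vp^2|Z|^2}{2\tau}-2\vp Z\cdot(\na\vp\cdot\na u)+\vp(z\cdot\na\vp)|\na u|^2\Big].
\]
The middle term in the bracket is at least $-\frac{\vp^2|Z|^2}{4\tau}-4\tau|\na\vp|^2|\na u|^2$. On $\supp\na\vp$ we have $2\leq|z|\leq5$, and so $G\leq C$. Since $\tau\leq25$, the claim follows.
\end{proof}

\begin{cor}
Let $X=(x,t)\in\overline B_1\times[-9,9]$, let $0<r\leq2$, and let $J\subset(-5,5)$ be an interval. Then
\begin{gather}
\int_{B_3\times(-10,t)}\frac{|Z_X|^2G_X}{t-s}\leq C\Lambda,\label{Zbound}\\
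\int_{B_r(x)\times J}|\na u|^2\leq C\Lambda r^{n-2}|J|.\label{Morrey}
\end{gather}
\end{cor}
\begin{proof}
By averaging, some Lebesgue point $s_1\in(-16,-10)$ has $\Psi_X(s_1)\leq C\Lambda$. Proposition \ref{Monotonicity} then gives \eqref{Zbound}, and also $\Psi_X\leq C\Lambda$ a.e.\ in $(-10,t)$. For \eqref{Morrey}, subdivide so that $|J|\leq r^2$, and use this bound with $t=\sup J+r^2$. It remains to note that $(t-s)\vp^2G_X\geq cr^{2-n}$ on $B_r(x)\times J$.
\end{proof}

\subsection{Partial regularity}
We quote the small-energy regularity theorem, which is also an external input in \cite{FWWZ}. It is due to Feldman \cite{Fel94} and Chen, Li and Lin \cite{CLL95} for spheres, and to Liu \cite{Liu03} for general targets.

\begin{thm}\label{SmallEnergy}
There is $\va_0=\va_0(n,\cN)>0$ such that a suitable solution $u$ in $P_r(X)$ with $\int_{P_r(X)}|\na u|^2<\va_0r^n$ is smooth near $X$.
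\end{thm}

The strata involve only negative times, so we need a backward version.

\begin{lem}\label{Backward}
If $O\in\sing(u)$, there are $R,\kappa>0$, depending on $\Lambda,n,\cN$, such that for all sufficiently small $r>0$,
\[
\int_{B_{Rr}\times(-4r^2,-r^2)}|\na u|^2\geq\kappa r^n.
\]
\end{lem}
\begin{proof}
For $0<\rho\leq1$, let $X_\rho=(0,2\rho^2)$. On $P_\rho$ we have $(2\rho^2-s)G_{X_\rho}\geq c\rho^{2-n}$. Theorem \ref{SmallEnergy} and Proposition \ref{Monotonicity} therefore give, for a.e.\ $s\in(-16,-\rho^2)$,
\[
\va_0\leq C\rho^{-2}\int_{-\rho^2}^{\rho^2}\Psi_{X_\rho}\leq C\Psi_{X_\rho}(s)+C\int_{B_4\times(s,\rho^2)}|\na u|^2.
\]
Letting $\rho\to0$ along a sequence, we find $\Psi_O(s)\geq c\va_0$ for a.e.\ $s<0$ close to $0$. After integration in $s$, this yields for small $r$
\[
c\va_0\leq r^{-n}\int_{B_4\times(-4r^2,-r^2)}e^{-\frac{|y|^2}{16r^2}}|\na u|^2.
\]
By \eqref{Morrey}, a shell $2^ir\leq|y|<2^{i+1}r$ with $2^ir\leq1$ contributes at most $C\Lambda2^{i(n-2)}e^{-4^i/16}$ to the right side. The region $|y|\geq1$ contributes at most $\Lambda r^{-n}e^{-1/(16r^2)}$. So if $R$ is large and $r$ is small, the region $|y|<Rr$ contributes at least $c\va_0/2$.
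\end{proof}

\subsection{Compactness and blow-ups}

\begin{lem}\label{Blowup}
Let $a\in\overline B_1$, $\rho_j\to0$ and $u_j:=T_{(a,0),\rho_j}u$. Along a subsequence, $u_j$ converges weakly in $H^1_{\mathrm{loc}}(\R^n\times\R)$ and $\frac12|\na u_j|^2\ud y\ud s$ converges to a tangent measure $\mu$. If $v_j\to v$ in $\R^n$ and $v_j\cdot\na u_j\to0$ in $L^2_{\mathrm{loc}}(\R^n\times\R_-)$, then $v\in V(\mu)$.
\end{lem}
\begin{proof}
By \eqref{Morrey}, $\na u_j$ is bounded in $L^2_{\mathrm{loc}}(\R^n\times\R)$. So is $\pa_su_j$, because \eqref{energy} with $\theta=\phi^2$ implies $\int\phi^2|\pa_su_j|^2\leq\int(\pa_s(\phi^2)+4|\na\phi|^2)|\na u_j|^2$. This gives the subsequence. For $\phi\in C_0^\infty(\R^n\times\R_-)$, take $\xi=\phi v_j$ in \eqref{stationary}:
\[
\frac12\int(v_j\cdot\na\phi)|\na u_j|^2=\int(\na\phi\cdot\na u_j+\phi\,\pa_su_j)\cdot(v_j\cdot\na u_j)\to0.
\]
Thus the distributional derivative of $\mu$ in the direction $v$ vanishes in $\R^n\times\R_-$.
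\end{proof}

\begin{prop}\label{Top}
$O\in\sing(u)$ if and only if $0\in\Sigma^{n-2}(u,0)$.
\end{prop}
\begin{proof}
At a regular point the only tangent measure is zero, and $V(0)=\R^n$. Now let $O$ be singular, and let $\mu$ be a tangent measure at $O$. Passing to the limit in Lemma \ref{Backward} and in \eqref{Morrey}, we have for every $r>0$
\[
\mu(\overline B_{Rr}\times[-4r^2,-r^2])\geq\tfrac12\kappa r^n,\qquad\mu(B_2\times(-5r^2,0))\leq C\Lambda r^2.
\]
Suppose $\dim V(\mu)\geq n-1$. For $Rr<1$, the second cylinder contains at least $c(Rr)^{1-n}$ disjoint translates of the first by vectors of $V(\mu)$. Hence $c\kappa R^{1-n}r\leq C\Lambda r^2$, which fails for small $r$.
\end{proof}

\section{Quantitative spatial stratification}\label{StrataSection}

We measure the lack of symmetry directly by directional energies.

\begin{defn}
For an integer $j\geq2$, let $Q_j(a,r):=B_{jr}(a)\times(-j^2r^2,-r^2)$. For $1\leq k\leq n-1$, let $E_j^k$ be the set of all $a\in\overline B_1$ such that
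\begin{equation}\label{Ejk}
\int_{Q_j(a,r)}|V\cdot\na u|^2\geq r^n\quad\text{for all }0<r\leq\tfrac1j\text{ and }V\in\bG(n,k+1).
\end{equation}
\end{defn}

The integral is continuous in $a$, so $E_j^k$ is compact.

\begin{lem}\label{Exhaustion}
$\Sigma^k(u,0)\cap\overline B_1\subset\bigcup_{j\geq2}E_j^k$.
\end{lem}
\begin{proof}
Suppose $a\in\overline B_1$ lies in no $E_j^k$, and choose $r_j\leq1/j$ and $V_j$ for which \eqref{Ejk} fails. Blow up at the intermediate scale $\rho_j:=\sqrt j\,r_j\to0$. The maps $u_j=T_{(a,0),\rho_j}u$ satisfy
\[
\int_{B_{\sqrt j}\times(-j,-1/j)}|V_j\cdot\na u_j|^2<\rho_j^{-n}r_j^n=j^{-\frac n2},
\]
and these domains exhaust $\R^n\times\R_-$. Along a subsequence, orthonormal bases of $V_j$ converge. Lemma \ref{Blowup} then gives a tangent measure $\mu$ with $\dim V(\mu)\geq k+1$, so $a\notin\Sigma^k(u,0)$.
\end{proof}

\section{A Reifenberg-type theorem via entropy}\label{EntropySection}

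Throughout this section, $1\leq k\leq n-1$ and $E\subset\R^n$ is compact.

\begin{defn}
A continuous function $w:E\times(0,r_0]\to[0,\infty)$ is a $k$-gauge for $E$ if for every $a\in E$ and $0<r\leq r_0$ there is $L_{a,r}\in\bA(n,k)$ with
\begin{equation}\label{gauge}
\dist^2(x,L_{a,r})\leq r^2w(x,r)\,e^{|x-a|^2/r^2}\quad\text{for all }x\in E.
\end{equation}
\end{defn}

A gauge restricts to compact subsets, and $w(b+\rho x,\rho r)$ is a gauge for $\rho^{-1}(E-b)$.

\begin{thm}\label{Criterion}
Suppose that $E$ has a $k$-gauge $w$ with
\begin{equation}\label{Dini}
\sup_{x\in E}\int_0^{r_0}w(x,r)\frac{\ud r}{r}<\infty\qquad\text{and}\qquad\lim_{r\to0}w(x,r)=0\quad\text{for each }x\in E.
\end{equation}
Then $\HH^k(E)<\infty$ and $E$ is $k$-rectifiable.
\end{thm}

The rectifiability could also be deduced from \cite{AT15} and \cite{DF23}. We derive both conclusions instead from a lower bound for the Gaussian density ratios
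\[
\Theta_\mu(x,r):=r^{-k}\int e^{-\frac{|z-x|^2}{4r^2}}\ud\mu(z).
\]

\begin{prop}\label{Density}
Let $E\subset\overline B_5$ have a $k$-gauge $w$ with $r_0=1$ and $\int_0^1w(x,r)\frac{\ud r}r\leq M$ for all $x\in E$. Then every Borel probability measure $\mu$ on $E$ satisfies
\[
\int\log\Big(\inf_{0<r\leq1/4}\Theta_\mu(x,r)\Big)\ud\mu(x)\geq-C(1+M).
\]
\end{prop}

\subsection{Preparations for the proof of Proposition \ref{Density}}
Let $E$ and $w$ be as in the proposition, and let $\gamma_r(z):=(2\pi r^2)^{-n/2}e^{-|z|^2/(2r^2)}$. For a nonzero finite measure $\nu$ on $E$ and $r>0$, put $f:=\gamma_r*\nu$. For $y\in\R^n$, consider the probability measure
\[
\ud\nu_y(x):=f(y)^{-1}\gamma_r(y-x)\ud\nu(x),
\]
and let $r^2\Gamma(y)$ be its covariance matrix. Since the mean minimizes the mean square distance, every orthogonal projection $\Pi$ satisfies
\begin{equation}\label{variance}
f(y)\tr(\Pi\,\Gamma(y))=r^{-2}\min_{b\in\R^n}\int|\Pi(x-b)|^2\gamma_r(y-x)\ud\nu(x).
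\end{equation}
Define $\cE(0,r):=0$ and
\[
\cE(\nu,r):=\int_{\R^n}f\Big(-\log(r^{n-k}f)+\frac12\tr\Gamma\Big)\ud y.
\]
The first lemma says that $\cE$ can hardly increase when the scale decreases.

\begin{lem}\label{AlmostMonotone}
For every finite measure $\nu$ on $E$ and $0<r\leq\frac14$,
\[
r\pa_r\cE(\nu,r)\geq-C\int w(x,4r)\ud\nu(x).
\]
\end{lem}
\begin{proof}
Assume $\nu\neq0$ and put $h:=\log f$. Differentiating under the integral sign gives
\begin{equation}\label{Hessian}
r^2\na h(y)=\int(x-y)\ud\nu_y(x),\qquad r^2\na^2h=\Gamma-\mathrm{Id}.
\end{equation}
As $\nu$ has compact support, $f$ has Gaussian decay, while $h$ and its derivatives grow at most polynomially, locally uniformly in $r$. This justifies the differentiations and integrations by parts below.

From $\pa_rf=r\Delta f$ we get $\pa_rh=r(\Delta h+|\na h|^2)$, and hence
\[
(\pa_r-r\Delta)|\na h|^2=2r\na h\cdot\na|\na h|^2-2r|\na^2h|^2,\qquad(\pa_r-r\Delta)(f|\na h|^2)=-2rf|\na^2h|^2.
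\]
Therefore $H:=-\int fh$ and $F:=\int f|\na h|^2=-\int f\Delta h$ satisfy
\begin{equation}\label{deBruijn}
H'=rF,\qquad F'=-2r\int f|\na^2h|^2.
\end{equation}
By \eqref{Hessian}, $r^2F=\int f(n-\tr\Gamma)$. Since $\int f=\nu(E)$, it follows that
\[
\cE=H-\tfrac12r^2F+\big(\tfrac n2-(n-k)\log r\big)\nu(E).
\]
When we differentiate, the two terms containing $F$ cancel, and we are left with
\begin{equation}\label{derivative}
r\pa_r\cE=\int f\big(|\Gamma-\mathrm{Id}|^2-(n-k)\big)\ud y.
\end{equation}

Fix $y$. Let $a$ be a point of $E$ nearest to $y$, so that $|x-a|\leq2|x-y|$ for all $x\in E$. Let $\Pi$ be the orthogonal projection onto the direction of $L_{a,4r}$. Since $|\Pi|^2=k$, we can complete the square:
\[
|\Gamma-\mathrm{Id}|^2-(n-k)=|\Gamma|^2-2\tr\Gamma+k=|\Gamma-\Pi|^2-2\tr(\Pi^\perp\Gamma).
\]
Apply \eqref{variance} to $\Pi^\perp$, with a competitor $b\in L_{a,4r}$, and then use \eqref{gauge}. This shows that the integrand of \eqref{derivative} at $y$ is at least
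\[
-\frac2{r^2}\int\dist^2(x,L_{a,4r})\gamma_r(y-x)\ud\nu(x)\geq-32\int w(x,4r)e^{\frac{|x-y|^2}{4r^2}}\gamma_r(y-x)\ud\nu(x).
\]
The last expression does not involve the choice of $a$. Integrate it in $y$, using $\int e^{|z|^2/(4r^2)}\gamma_r(z)\ud z=2^{n/2}$.
\end{proof}

The second lemma says that removing mass where the density is low decreases $\cE$.

\begin{lem}\label{Removal}
If $\sigma\leq\nu\leq\mu$ are finite measures on $E$ and $\mu\neq0$, then
\[
\cE(\nu-\sigma,r)\leq\cE(\nu,r)+\int\log\Theta_\mu(x,r)\ud\sigma(x).
\]
\end{lem}
\begin{proof}
Assume $\nu\neq0$. By \eqref{variance} with $\Pi=\mathrm{Id}$, the term $f\tr\Gamma$ does not increase when $\nu$ is replaced by $\nu-\sigma$. The function $p\mapsto-p\log(r^{n-k}p)$ is concave, so it lies below its tangent line at $p=\gamma_r*\nu(y)$. As $\gamma_r*\nu\leq\gamma_r*\mu$, we obtain
\begin{align*}
\cE(\nu-\sigma,r)-\cE(\nu,r)&\leq\int(\gamma_r*\sigma)\log\big(e\,r^{n-k}\gamma_r*\mu\big)\ud y\\
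&\leq\int\log\big(e\,r^{n-k}\gamma_r*\gamma_r*\mu(x)\big)\ud\sigma(x).
\end{align*}
The second step is Jensen's inequality for the probability measure $\gamma_r(y-x)\ud y$. Finally, $r^{n-k}\gamma_r*\gamma_r*\mu=(4\pi)^{-n/2}\Theta_\mu(\cdot,r)$ and $e\leq(4\pi)^{n/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{Density}}
We let the scale decrease and remove each point at the scale where its density is smallest, much as in the proof of Doob's maximal inequality.

Fix radii $\frac14=r_1>r_2>\dots>r_m>0$. Partition $E$ into Borel sets $D_1,\dots,D_m$ such that $\Theta_\mu(x,r_i)=\min_l\Theta_\mu(x,r_l)$ on $D_i$. Let $\mu_i:=\mu\llcorner(D_i\cup\dots\cup D_m)$ and $\mu_{m+1}:=0$. Lemmas \ref{Removal} and \ref{AlmostMonotone} give
\begin{align*}
\cE(\mu_{i+1},r_i)&\leq\cE(\mu_i,r_i)+\int_{D_i}\log\Theta_\mu(x,r_i)\ud\mu(x)&&(1\leq i\leq m),\\
\cE(\mu_{i+1},r_{i+1})&\leq\cE(\mu_{i+1},r_i)+C\int_{r_{i+1}}^{r_i}\int w(x,4r)\ud\mu(x)\frac{\ud r}r&&(1\leq i<m).
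\end{align*}
The sum of these inequalities telescopes to
\[
0=\cE(\mu_{m+1},r_m)\leq\cE(\mu,\tfrac14)+CM+\int\log\min_l\Theta_\mu(x,r_l)\ud\mu(x).
\]
For $\nu=\mu$ and $r=\frac14$ we have $f(y)\geq ce^{-8(|y|+5)^2}$, $\tr\Gamma\leq400$ and $\int(1+|y|^2)f\leq C$. Thus $\cE(\mu,\frac14)\leq C$. Now let the finite set of radii increase to $\mathbb Q\cap(0,\frac14]$. Monotone convergence and the continuity of $\Theta_\mu$ in $r$ finish the proof.\qed

\subsection{Proof of Theorem \ref{Criterion}}
We use two standard facts about Borel sets $K$ with $\HH^k(K)<\infty$; see \cite[Theorems 6.2 and 15.6]{Mat95}.
\begin{itemize}
\item[(a)] For $\HH^k$-a.e.\ $x\in K$, the quantity $\limsup_{r\to0}r^{-k}\HH^k(K\cap\overline B_r(x))$ lies between two positive constants depending only on $k$.
\item[(b)] $K$ is the union of a $k$-rectifiable Borel set and a purely $k$-unrectifiable Borel set.
\end{itemize}

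\emph{Step 1. Finite measure.} After covering $E$ by finitely many balls and rescaling, we may assume in this step that $E\subset\overline B_1$ and $r_0=1$. Let $M$ be the supremum in \eqref{Dini}. For $r\leq\frac14$, let $\mu$ be the uniform probability measure on a maximal $r$-separated set $\{x_1,\dots,x_N\}\subset E$. The separation gives $\Theta_\mu(x_i,r)\leq C/(Nr^k)$ for each $i$. By Proposition \ref{Density}, $Nr^k\leq e^{C(1+M)}$. The balls $\overline B_r(x_i)$ cover $E$, so $\HH^k(E)<\infty$.

\emph{Step 2. Stretching an unrectifiable piece.} Suppose that $E$ is not $k$-rectifiable. By (a), (b) and Egorov's theorem, there is a compact purely $k$-unrectifiable set $K\subset E$ of positive measure with the following two properties. First, $\HH^k(K\cap\overline B_r(x))\leq Cr^k$ for all $x\in K$ and all $r$ below a fixed radius. Second, both $w(x,\rho)$ and $\int_0^\rho w(x,r)\frac{\ud r}r$ tend to zero uniformly on $K$ as $\rho\to0$.

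Fix $\lambda\geq1$. No constant below depends on $\lambda$. By (a), there are $a\in K$ and arbitrarily small $\rho$ with $\HH^k(K\cap\overline B_\rho(a))\geq c\rho^k$. Take such a $\rho$ small enough, replace $K$ by $\rho^{-1}((K\cap\overline B_\rho(a))-a)$, and rescale $w$ accordingly. Then $0\in K\subset\overline B_1$,
\begin{equation}\label{small}
w(x,1)\leq\lambda^{-2}\quad\text{and}\quad\int_0^1w(x,r)\frac{\ud r}r\leq\lambda^{-2}\quad\text{for all }x\in K,
\end{equation}
and the probability measure $\mu:=\HH^k(K)^{-1}\HH^k\llcorner K$ satisfies
\begin{equation}\label{growth}
\mu(B_r(z))\leq Cr^k\quad\text{for all }z\in\R^n\text{ and }r>0.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the direction of $L_{0,1}$, and put
\[
S:=\Pi+\lambda\Pi^\perp.
\]
By \eqref{gauge} and \eqref{small}, every point of $K$, including $0$, is within $2/\lambda$ of $L_{0,1}$. Hence $|\Pi^\perp x|\leq4/\lambda$ on $K$, and $SK\subset\overline B_5$. Since $|z|\leq|Sz|\leq\lambda|z|$, the function $(Sx,r)\mapsto\lambda^2w(x,r)$ is a $k$-gauge for $SK$, with planes $SL_{a,r}$. Proposition \ref{Density}, applied with $M=1$ to the image measure $S_\#\mu$, gives
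\begin{equation}\label{lower}
\int\log\Big(\inf_{0<r\leq1/4}\Theta_{S_\#\mu}(Sx,r)\Big)\ud\mu(x)\geq-C.
\end{equation}

\emph{Step 3. Stretching lowers the density.} We claim that
\begin{equation}\label{upper}
\inf_{0<r\leq1/4}\Theta_{S_\#\mu}(Sx,r)\leq\frac C\lambda\quad\text{for }\mu\text{-a.e. }x.
\end{equation}
For large $\lambda$ this contradicts \eqref{lower}, and the theorem follows.

We start with the classical cone argument. Let $K_m$ be the set of $x\in K$ such that $|\Pi^\perp(z-x)|\leq|\Pi(z-x)|$ for all $z\in K\cap B_{1/m}(x)$. On any subset of $K_m$ of diameter less than $1/m$, the map $\Pi$ has a Lipschitz inverse. So $K_m$ is $k$-rectifiable, and therefore $\mu$-null.

Fix $x\in K\setminus\bigcup_mK_m$. There are $z_i\in K$ with $r_i:=|z_i-x|\to0$ and $|\Pi^\perp(z_i-x)|>|\Pi(z_i-x)|$. Put $W_i:=r_i^{-1}(L_{x,r_i}-x)$ and $\sigma_i(D):=r_i^{-k}\mu(x+r_iD)$. By \eqref{gauge},
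\begin{equation}\label{flat}
\dist^2(z,W_i)\leq e^{|z|^2}\sup_Kw(\cdot,r_i)\quad\text{for all }z\in r_i^{-1}(K-x),
\end{equation}
and the supremum tends to zero. In particular $\dist(0,W_i)\to0$. Each $\sigma_i$ satisfies \eqref{growth}. So along a subsequence,
\[
W_i\to W\in\bG(n,k),\qquad r_i^{-1}(z_i-x)\to v,\qquad\sigma_i\rightharpoonup^*\sigma.
\]
By \eqref{flat}, $v\in W$ and $\supp\sigma\subset W$. The measure $\sigma$ also satisfies \eqref{growth}, whence $\sigma\leq C\HH^k\llcorner W$.

The unit vector $v$ has $|\Pi^\perp v|\geq1/\sqrt2$, so $|Sv|\geq\lambda/\sqrt2$. All singular values of $S|_W$ are at least $1$. Their product $\operatorname{Jac}(S|_W)$ is therefore at least $\lambda/\sqrt2$. Since $|Sz|\geq|z|$, the bound \eqref{growth} makes the tails of the following integrals uniformly small, and we conclude that
\[
\Theta_{S_\#\mu}(Sx,r_i)=\int e^{-\frac{|Sz|^2}4}\ud\sigma_i\longrightarrow\int e^{-\frac{|Sz|^2}4}\ud\sigma\leq C\int_We^{-\frac{|Sz|^2}4}\ud\HH^k=\frac{C(4\pi)^{k/2}}{\operatorname{Jac}(S|_W)}\leq\frac C\lambda.
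\]
This proves \eqref{upper}.\qed

\section{\texorpdfstring{$L^2$}{L2}-approximation estimates}\label{LtwoSection}

We return to $u\in H_\Lambda(P_4,\cN)$ and write $Z_x,G_x$ for $Z_{(x,0)},G_{(x,0)}$. Because $Z_x$ is an affine function of $x$, the approximating planes come from a least squares problem.

\begin{prop}\label{Ltwo}
For a sufficiently large constant $C(n,j)$, the function
\[
w(x,r):=C(n,j)\int_{B_3\times(-j^2r^2,-r^2)}\frac{|Z_x|^2G_x}{|s|},\qquad0<r\leq\frac1j,
\]
is a $k$-gauge for $E_j^k$ and satisfies \eqref{Dini}.
\end{prop}
\begin{proof}
The function $w$ is continuous by dominated convergence, and \eqref{Zbound} shows that $w(x,r)\to0$ as $r\to0$. For fixed $s$, the set of $r>0$ with $r^2<|s|<j^2r^2$ has measure $\log j$ with respect to $\frac{\ud r}r$. By Fubini's theorem and \eqref{Zbound}, $\int_0^{1/j}w(x,r)\frac{\ud r}r$ is bounded independently of $x\in\overline B_1$. This proves \eqref{Dini}.

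Fix $a\in E_j^k$ and $r\leq1/j$, and let $Q:=Q_j(a,r)$. The family $\{Z_x\}_{x\in\R^n}$ is a finite-dimensional affine subspace of $L^2(Q,\R^d)$. Let $Z_b$ be its element of least norm. Since $Z_x=Z_b-(x-b)\cdot\na u$, Pythagoras' theorem gives
\[
\int_Q|(x-b)\cdot\na u|^2\leq\int_Q|Z_x|^2\quad\text{for all }x\in\R^n.
\]
Let $0\leq\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of the quadratic form $v\mapsto\int_Q|v\cdot\na u|^2$, with orthonormal eigenvectors $v_1,\dots,v_n$. By \eqref{Ejk}, $n\lambda_{k+1}\geq\lambda_1+\dots+\lambda_{k+1}\geq r^n$. Hence the plane $L_{a,r}:=b+\operatorname{span}\{v_1,\dots,v_k\}$ satisfies
\[
\dist^2(x,L_{a,r})\leq\frac1{\lambda_{k+1}}\int_Q|(x-b)\cdot\na u|^2\leq nr^{-n}\int_Q|Z_x|^2.
\]
On $Q$ we have $r^2<|s|<j^2r^2$ and $|y-x|^2\leq2|x-a|^2+2j^2r^2$, so
\[
\frac{G_x}{|s|}\geq c(n,j)r^{-n-2}e^{-|x-a|^2/r^2}.
\]
As $Q\subset B_3\times(-j^2r^2,-r^2)$, the last two displays imply \eqref{gauge}.
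\end{proof}

\section{Proof of the main theorem}\label{ProofSection}

Translations and parabolic dilations preserve suitability and transform the singular set and the strata in the obvious way. For any $X\in\Omega\times I$ and small $\rho$, the map $T_{X,\rho}u$ belongs to $H_\Lambda(P_4,\cN)$ for some $\Lambda$. So the preceding sections apply around every point.

The inclusions in \eqref{chain} hold by definition, and the equality is Proposition \ref{Top}.

\subsection{Proof of Theorem \ref{Main}(1)}
Covering $\Omega$ by countably many small balls, we only need to consider $\Sigma^k(u,0)\cap\overline B_1$ for $u\in H_\Lambda(P_4,\cN)$. By Lemma \ref{Exhaustion}, this set lies in $\bigcup_jE_j^k$. Each $E_j^k$ is $k$-rectifiable by Proposition \ref{Ltwo} and Theorem \ref{Criterion}. (If $n=2$, the assertion about $\sing_t(u)$ is that it is countable. This follows from the bound on $N$ below.)\qed

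\subsection{Proof of Theorem \ref{Main}(2)}
Let $|t|<4$ and $0<r\leq1$, and let $x_1,\dots,x_N\in\sing_t(u)\cap B_1$ be $2r$-separated. The cylinders $P_r((x_i,t))$ are disjoint subsets of $B_2\times(t-r^2,t+r^2)$. Theorem \ref{SmallEnergy} and \eqref{Morrey} give
\[
N\va_0r^n\leq\int_{B_2\times(t-r^2,t+r^2)}|\na u|^2\leq C\Lambda r^2.
\]
If the family is maximal, the balls $B_{3r}(x_i)$ cover the $r$-neighborhood of $\sing_t(u)\cap B_1$. Its volume is therefore at most $C\Lambda\va_0^{-1}r^2$, which is \eqref{Minkowski}. The dimension bound follows by covering a compact set with finitely many small balls and rescaling.\qed

\end{document}
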